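\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quasi-Polynomial Covers for Polynomials over Quantum States\\ and the Limits of Unentangled Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
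\maketitle

\begin{abstract}
We study polynomials $f(x)=\ip{x^{\otimes d}}{Mx^{\otimes d}}$ on the unit sphere of $\C^n$, where $\|M\|\le1$. They are the quantum analogue of bounded-range polynomials on the simplex. Given $f$ and any quantum operation $\Phi$ on $d$ copies of $x$, we compute in time $\exp(\poly(d,\log n,1/\eps))$ a list of matrices with the following property. For every point $x_0$, the list meets, up to Frobenius error $\eps$, the convex hull of the outputs of $\Phi$ on the connected component of $x_0$ in $\{f\ge f(x_0)-\eps\}$. The proof finds in each component an average of outputs that is stable under perturbations, and then enumerates all such averages by an entropy argument.

As a consequence, a $\QMA(2)$ verifier on $Q$ qubits can certify only $2^{\poly(Q)}$ well-separated states, and these can be listed in time $2^{\poly(Q)}$. This holds for every code and with arbitrary auxiliary unentangled proofs. It rules out the approach to $\QMA(2)=\NEXP$ in which the prover is forced to send a pure-state encoding of a PCP. It also shows that certifying nonnegative amplitudes requires exponentially many qubits.
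\end{abstract}

\section{Introduction}

We construct quasi-polynomial-size covers for the superlevel sets of bounded polynomials over quantum states. Our starting point is the framework of Bernasconi, Castiglioni, Celli, and Farina \cite{BCCF}, which covers the values of bounded-range polynomials over convex subsets of the simplex.

More precisely, let $f(x)=\ip{x^{\otimes d}}{Mx^{\otimes d}}$, where $x\in\C^n$ is a unit vector and $M$ is Hermitian with $\|M\|\le1$. Suppose first that $M$ is diagonal and permutation-invariant. Then $f$ is a polynomial in the point $(|x_1|^2,\dots,|x_n|^2)$ of the simplex, and the entries of $M$ are its Bernstein coefficients. For fixed $d$, bounded coefficients are equivalent to bounded range, up to a shift \cite{dKLP}, so we are in the setting of \cite{BCCF}. For general $M$, the function $f$ is, up to scaling, the acceptance probability of an arbitrary measurement on $d$ copies of $x$.

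We call the connected component of $x_0$ in $\{f\ge f(x_0)-\eps\}$ the \emph{$\eps$-cell} of $x_0$. The sphere contains $2^{\Omega(n)}$ well-separated points, and sampling does not sparsify quantum states. Nevertheless, quasi-polynomially many matrices reach the convex hulls of all cells.

\begin{theorem}[Informal; full version in Theorem~\ref{thm:main}]
Let $\Phi(x)$ be the output of any quantum operation on $d$ copies of $x$. In time $\exp(\poly(d,\log n,1/\eps))$ one can compute a list that contains, for every $\eps$-cell $C$ of $f$, a matrix within Frobenius distance $\eps$ of $\operatorname{conv}\Phi(C)$.
\end{theorem}

This result bears on three lines of research.

\begin{enumerate}[label=(\roman*),wide=0pt]
\item The first concerns the class $\QMA(2)$ of problems with unentangled quantum proofs. Essentially, only $\QMA\subseteq\QMA(2)\subseteq\NEXP$ is known. The protocols for $\mathsf{NP}$ in \cite{ABDFS,BT} force the prover to send an encoding of a classical witness, such as the \emph{rigid state} $N^{-1/2}\sum_i e_i\otimes e_{b_i}$ of a string $b\in\{0,1\}^N$. They need $N^{\Omega(1)}$ qubits to reach a constant gap. Achieving this with $\poly(\log N)$ qubits is the most natural route to $\QMA(2)=\NEXP$. The route works if the proofs are promised to have nonnegative amplitudes \cite{JW,BFM} or to be internally separable \cite{BFLMW}. Recently, \cite{AAGW} ruled out efficient tests for one particular encoding, the low-degree phase states. We show that no well-separated encoding works, whatever other unentangled proofs accompany it.

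\item The second concerns property testing of quantum states. One quantum proof saves at most polynomially many copies, and \cite{JMSW} ask whether several unentangled proofs can do better. We show that they cannot for any property whose members are well separated.

\item The third concerns Best Separable State, the quantum analogue of Free Games. At constant accuracy it can be solved in time $\exp(\widetilde O(\sqrt n))$ \cite{BKS17,JWX}. We obtain quasi-polynomial time when, along some near-optimal component, the state of one party stays near an unknown low-dimensional subspace.
\end{enumerate}

We do not prove $\QMA(2)\subseteq\EXP$. Our list may contain matrices that come from no cell. Moreover, if a cell has many nearly orthogonal outputs, the zero matrix already satisfies the guarantee. Section~\ref{sec:open} returns to this point.

\subsection{Technical Overview}

The proof has two steps. The first, in Section~\ref{sec:anchor}, does not involve polynomials. Suppose that a reference state on $S$ qubits is used to test whether many other particles equal an unknown state $c$. If the reference consists of copies of $c$, a deviation by an angle $\theta$ is missed with probability at least $e^{-O(S\theta^2)}$. We call $c$ \emph{anchored} if some reference beats this exponent by a large polylogarithmic factor.

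\begin{theorem}[Informal; full version in Theorem~\ref{thm:anchor}]
All states anchored by a given test can be enumerated in quasi-polynomial time.
\end{theorem}

The reason is that the reference has at most $2S$ bits of mutual information with a long sequence of blocks of particles. We show that each block with large conditional entropy consumes a definite amount of this information. The resulting entropy bound follows from \emph{linear} constraints that every anchored state satisfies, so multiplicative weights makes it algorithmic.

In Section~\ref{sec:main} we find anchored states in every cell. We place $T$ points in the cell so as to maximize the sum of their values minus a weak repulsion between their outputs. At the optimum, moving the \emph{average} output by $\theta$ at no cost requires a total squared displacement of order $T^2\theta^2$. A rigid translation would need only $T\theta^2$. A Chebyshev argument turns this factor $T$ into a gain of $\sqrt T$ in the error exponent. Hence the leading eigenvectors of the average output are anchored once $T$ is polylogarithmic. The argument never has to find the $T$ points, which is why auxiliary proofs cause no difficulty.

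\subsection{Applications}

Section~\ref{sec:apps} considers verifiers that receive unentangled proofs and, on acceptance, output a state. If a verifier on $Q$ qubits only outputs approximate codewords, then it can be made to output only $2^{\poly(Q)}$ of them, and they can be listed in time $2^{\poly(Q)}$ (Corollary~\ref{cor:codes}). Thus no verifier of polynomial size can certify the encodings of all exponentially long strings. Even certifying one witness for each yes-instance of an $\NEXP$-complete problem implies $\EXP=\NEXP$ (Corollary~\ref{cor:nexp}). The method also applies to some continuous sets. In particular, certifying nonnegative amplitudes in dimension $N$ needs $N^{\Omega(1)}$ qubits (Corollary~\ref{cor:nonneg}).

\subsection{Related Work}

The covers of \cite{BCCF} descend from the sampling argument of \cite{LMM}. For quantum states, quasi-polynomial algorithms are known for one-way LOCC measurements \cite{BCY,BH}. Polynomial-time algorithms are known when $M$ has bounded Frobenius norm \cite{JWX,Mal}. Here $M$ is bounded only in operator norm, and the Frobenius norm measures the output alone. The recent no-disentanglers theorem \cite{BGH} limits what can be certified from one arbitrary proof, whereas our bounds concern unentangled proofs. The closest earlier result to our applications is \cite{AAGW}.

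Several ingredients are borrowed. Using the chain rule to obtain quasi-polynomial algorithms goes back to \cite{BCY,BH}. Our entropy inequality adapts the proof in \cite{SBT} of the Fawzi--Renner recovery bound \cite{FR}. Lemma~\ref{lem:decode} is a deterministic variant of the reweighting step of \cite{BKS15}. Lemma~\ref{lem:bog} is a form of the Bogoliubov approximation (see \cite{LNSS}). Deriving decay from Chebyshev polynomials is classical \cite{DMS}, as are matrix multiplicative weights \cite{AK}.

\section{Notation and Preliminaries}

Throughout, $n\ge3$ and $\Sp$ is the unit sphere of a complex Hilbert space of dimension at most $n$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\ip AB=\tr A^*B$. The symmetric subspace of $m$ particles is $\Sym^m$. The von Neumann entropy $S$ and the mutual information $I$ use natural logarithms.

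A \emph{bounded polynomial} of degree $d$ is a function $f(x)=\ip{x^{\otimes d}}{Mx^{\otimes d}}$ on $\Sp$, with $M$ Hermitian and $\|M\|\le1$. An \emph{output map} of degree $d$ is a function $\Phi(x)=\Lambda((xx^*)^{\otimes d})$, where $\Lambda$ is a completely positive, trace-nonincreasing map into $n\times n$ matrices. Both $M$ and $\Lambda$ are given explicitly.

The adjoint $\Lambda^*$ is completely contractive, so the Hermitian operators
\[
N=(\mathrm{id}\otimes\Lambda^*)(\mathrm{SWAP})\qquad\text{and}\qquad(\Lambda^*\otimes\Lambda^*)(\mathrm{SWAP})
\]
have norm at most $1$. The partial expectation of $N$ on $x^{\otimes d}$ is $\Phi(x)$. The expectation of the second operator on $x^{\otimes d}\otimes y^{\otimes d}$ is $\ip{\Phi(x)}{\Phi(y)}\in[0,1]$.

\begin{definition}[$\eps$-Cell Cover]
The $\eps$-cell of $x_0\in\Sp$ is the connected component of $x_0$ in $\{x\in\Sp:f(x)\ge f(x_0)-\eps\}$. A list of Hermitian matrices is an \emph{$\eps$-Cell Cover} of $(f,\Phi)$ if, for every $\eps$-cell $C$, one of its members is within Frobenius distance $\eps$ of $\operatorname{conv}\Phi(C)$.
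\end{definition}

We use two results from matrix analysis.

\begin{lemma}[{\cite[Theorem 3.1 and Corollary 3.3]{SBT}}]\label{lem:sbt}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $B(z)$ be a bounded holomorphic matrix function on $0\le\operatorname{Re}z\le1$. Suppose that $\|B(z)\|\le1$ when $\operatorname{Re}z=0$ and $\|B(z)\|_F\le1$ when $\operatorname{Re}z=1$. If $\operatorname{Re}z=\theta\in(0,1)$, then the singular values of $B(z)$ satisfy $\sum_kb_k^{2/\theta}\le1$.
\item Let $t$ have the probability density $\frac\pi2(\cosh\pi t+1)^{-1}$ on $\mathbb R$. For Hermitian $H_1,\dots,H_s$,
\[
\tr\exp\Big(\sum_kH_k\Big)\le\mathbb E_t\Big\|\prod_ke^{(1+\mathrm it)H_k/2}\Big\|_F^2 .
\]
\end{enumerate}
\end{lemma}

\section{Quasi-Polynomial Covers: Anchored States}\label{sec:anchor}

\begin{definition}\label{def:anchor}
A \emph{test system} with parameters $(\kappa,\chi,j,L)$ consists of a Hilbert space $\cR$ and projectors $\Pi_m$ on $(\C^n)^{\otimes m}\otimes\cR$, for $m\in\{j,2j,\dots,Lj\}$. The parameters must satisfy
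\begin{equation}\label{eq:system}
0<\kappa<\frac1{100},\qquad\frac{2\ln n}{\kappa}\le\chi\le j,\qquad L\chi\ge\frac{\ln n\cdot\ln\dim\cR}{\kappa}.
\end{equation}
A unit vector $c\in\C^n$ is \emph{anchored} if there is a unit vector $\xi\in\cR$ such that, for each of these $m$:
\begin{enumerate}[label=(A\arabic*)]
\item $\|(I-\Pi_m)(c^{\otimes m}\otimes\xi)\|^2\le\kappa/\ln n$;
\item the operator $E_m=(I\otimes\xi^*)\Pi_m(I\otimes\xi)$ has at most $e^{\kappa j}$ eigenvalues larger than $e^{-\chi}$.
\end{enumerate}
\end{definition}

In this section we prove the following result.

\begin{theorem}\label{thm:anchor}
Given a test system, one can compute in time $(\dim\cR)^{O(1)}(n/\kappa)^{O(Lj/\kappa)}$ a list of density matrices that contains, for every anchored $c$, some $\sigma$ with $\|\sigma-cc^*\|_F\le30\sqrt\kappa$.
\end{theorem}

\subsection{Warm Up: Recovering a State from a Correlated Tensor}

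\begin{lemma}\label{lem:decode}
Let $0<\delta<1$ and let $v\in(\C^n)^{\otimes m}$ be a unit vector. In time $(n/\delta)^{O(m/\delta)}$ one can compute a list of density matrices with the following property. For every unit vector $c$ with $|\ip{c^{\otimes m}}v|^2>(1+\delta/4)^{-m}$, the list contains some $\sigma$ with $\|\sigma-cc^*\|_F\le3\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $t=\lceil8/\delta\rceil$. Let $\mathcal U$ be a $(\delta/20)$-net, of size $(n/\delta)^{O(1/\delta)}$, of the $t$-sparse vectors of squared norm at most $16n/\delta$. The algorithm outputs the marginal $\sigma$ of $v$ on the first particle. It then recurses on the normalization of each nonzero vector $(u^*\otimes I)v$, for $u\in\mathcal U$.

Fix $c$, and let $a$ be the normalization of $(I\otimes(c^*)^{\otimes(m-1)})v$. Recursing on $u$ multiplies the overlap with the tensor power of $c$ by
\begin{equation}\label{eq:boost}
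\frac{|\ip ua|}{|\ip ca|\,\|\sigma^{1/2}u\|}.
\end{equation}
Suppose that $|\ip ca|^2\ip a{\sigma a}\ge1-\delta$. Then both $cc^*$ and $\sigma$ are within Frobenius distance $\sqrt{2\delta}$ of $aa^*$, and we are done.

Otherwise, draw $i_1,\dots,i_t$ independently with probabilities $|a_i|^2$, and let $u=\frac1t\sum_se_{i_s}/\bar a_{i_s}$. Then $\ip au=1$. Each summand has mean $a$ and second moment at most $I$. For $\sigma'=\sigma+\frac\delta{8n}I$ this gives
\[
\mathbb E\ip u{\sigma'u}\le\frac{\tr\sigma'}t+\ip a{\sigma'a}\le\ip a{\sigma a}+\frac{3\delta}8 .
\]
Take an outcome $u$ that satisfies this bound. It has $\|u\|^2\le16n/\delta$ and $|\ip ca|\,\|\sigma^{1/2}u\|\le1-\delta/4$. At the nearest point of $\mathcal U$, the factor \eqref{eq:boost} is at least $(1-\delta/20)/(1-\delta/5)$, whose square exceeds $1+\delta/4$. An overlap is at most $1$, so this case cannot occur $m$ times in a row.
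\end{proof}

\subsection{An Entropy Inequality}

Let $A=A_1\cdots A_L$ consist of $L$ blocks of $j$ particles, and let $R$ be the register with space $\cR$. Set
\[
\tau=\frac\chi{j\ln n}\in(0,1),\qquad\theta=1-\tau,\qquad b=\kappa\tau j=\frac{\kappa\chi}{\ln n}\ge2 .
\]

\begin{lemma}\label{lem:entropy}
From any full-rank state $\omega$ on $AR$ one can compute operators $0\preceq O_i\preceq e^\chi I$, for $i\in[L]$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $c$ is anchored by $\xi$, then the expectation of $O_i$ on $c^{\otimes Lj}\otimes\xi$ is at most $3e^b$.
\item If $\tr\omega O_i\le4e^b$ and $\tr\omega(I-\Pi_{ij})\le2\kappa/\ln n$ for all $i$, then $S(A)_\omega\le6\kappa Lj$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and suppress identity factors. With $t$ as in Lemma~\ref{lem:sbt}(b), define
\[
\widetilde\Pi=\Pi_{ij}+e^{-\chi}(I-\Pi_{ij}),\qquad V(z)=\omega_{A_{\le i}}^{z/2}\,\omega_{A_{<i}}^{-z/2},\qquad V_t=V(\theta+\mathrm i\theta t),\qquad O_i=\mathbb E_t\tr_{A_i}\big[V_t^*\widetilde\Pi V_t\big].
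\]
For a unit vector $\Psi$ on $A_{<i}R$, consider the map $B(z)=V(z)(\Psi\otimes I_{A_i})$ with domain $A_i$. It is an isometry when $\operatorname{Re}z=0$. When $\operatorname{Re}z=1$ it has Frobenius norm $1$, because $\tr_{A_i}\omega_{A_{\le i}}=\omega_{A_{<i}}$. By Lemma~\ref{lem:sbt}(a) and H\"older's inequality, any $D$ squared singular values of $B_t=B(\theta+\mathrm i\theta t)$ sum to at most $D^\tau$. In particular $\|B_t\|_F^2\le n^{j\tau}=e^\chi$. Since $\ip\Psi{O_i\Psi}=\mathbb E_t\tr B_t^*\widetilde\Pi B_t$, we get $0\preceq O_i\preceq e^\chi I$.

For (a), take $\Psi=c^{\otimes(i-1)j}\otimes\xi$. The operator $V_t$ does not act on $R$, so $B_t=B_t'\otimes\xi$. By (A2), we have $E_{ij}\preceq P+e^{-\chi}I$ for a projector $P$ of rank at most $e^{\kappa j}$. Hence
\[
\tr B_t^*\widetilde\Pi B_t\le\|PB_t'\|_F^2+2e^{-\chi}\|B_t'\|_F^2\le e^{\kappa j\tau}+2\le3e^b .
\]

For (b), apply Lemma~\ref{lem:sbt}(b) to the four terms of
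\[
G=\ln\widetilde\Pi+\theta\ln\omega_{A_{\le i}}-\theta\ln\omega_{A_{<i}}+\ln\omega_{A_{<i}R}.
\]
This gives $\tr e^G\le\tr\omega O_i$. By the Gibbs variational principle,
\[
\ln\tr e^G\ge S(A_{\le i}R)+\tr\omega G=S(A_i|A_{<i}R)-\theta S(A_i|A_{<i})-\chi\tr\omega(I-\Pi_{ij}).
\]
Since $S(A_i|A_{<i}R)=S(A_i|A_{<i})-I(A_i:R|A_{<i})$, the hypotheses yield
\[
\tau S(A_i|A_{<i})\le I(A_i:R|A_{<i})+(b+\ln4)+2b\le I(A_i:R|A_{<i})+4b .
\]
By the chain rule and \eqref{eq:system}, the mutual informations sum to $I(A:R)\le2\ln\dim\cR\le2Lb$. Thus $\tau S(A)\le6Lb$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anchor}}

Let $m=Lj$, $\beta=e^{-\chi}$ and $D=n^m\dim\cR$. We run $s=\lceil3\beta^{-2}\ln D\rceil$ rounds, each of which selects an operator $0\preceq F\preceq I$. In each round, let $\omega$ be the state proportional to $\exp(-\beta\sum F)$, where the sum runs over the earlier rounds. We apply the first of the following rules that is applicable.
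\begin{enumerate}[label=\arabic*)]
\item If $\tr\omega(I-\Pi_{ij})>2\kappa/\ln n$ for some $i$, select $F=I-\Pi_{ij}$.
\item If $\tr\omega O_i>4e^b$ for some $i$, select $F=e^{-\chi}O_i$.
\item Otherwise, record and select the spectral projector $P$ of $\omega_A$ onto the eigenvalues that are at least $e^{-12\kappa m}$.
\end{enumerate}
Under rule 3, the rank of $P$ is at most $e^{12\kappa m}$. Also $\tr\omega P\ge1/2$, by Lemma~\ref{lem:entropy}(b) and Markov's inequality.

Let $c$ be anchored by $\xi$, and put $\Psi=c^{\otimes m}\otimes\xi$. We claim that some recorded $P$ has $\|Pc^{\otimes m}\|^2\ge1/4$. Suppose not. Then $\tr\omega F\ge\ip\Psi{F\Psi}+\beta$ in every round, by (A1), Lemma~\ref{lem:entropy}(a), and the bound $\beta\le\min\{\kappa/\ln n,1/4\}$. By the Golden--Thompson inequality, each round multiplies $\tr\exp(-\beta\sum F)$ by at most $\exp(-\beta\tr\omega F+\beta^2/2)$. Therefore, after the last round,
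\[
e^{-\beta\sum\ip\Psi{F\Psi}}\le\tr e^{-\beta\sum F}\le D\,e^{-\beta\sum\ip\Psi{F\Psi}-s\beta^2/2}.
\]
This contradicts the choice of $s$.

It follows that any orthonormal basis of the range of this $P$ contains a vector $v$ with $|\ip{c^{\otimes m}}v|^2\ge\frac14e^{-12\kappa m}\ge e^{-13\kappa m}$. We apply Lemma~\ref{lem:decode}, with $\delta=100\kappa$, to every vector in a basis of every recorded range. Since $e^{13\kappa}<1+25\kappa$, this proves the theorem.\qed

\section{Quasi-Polynomial Covers: Cells of a Bounded Polynomial}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{thm:main}
Let $f$ be a bounded polynomial and $\Phi$ an output map, both of degree $d$, and let $0<\eps<1$. A deterministic algorithm computes an $\eps$-Cell Cover of $(f,\Phi)$ in time $\exp(\poly(d,\log n,1/\eps))$.
\end{theorem}

We may assume that $1/\eps$ is an integer. For a large absolute constant $C_0$, set
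\[
\eta=\frac\eps4,\qquad r=\frac8{\eps^2},\qquad\kappa=\Big(\frac\eps{120}\Big)^2,\qquad T=\Big\lceil\frac{C_0d^5\ln^6n}{\kappa^4\eps^{14}}\Big\rceil,\qquad\mu=\frac{\eta T}r .
\]

\subsection{A Stable Average in Every Cell}

For $w\in\Sp^T$ define
\[
g(w)=\sum_{i}f(w_i)-\frac\eta T\sum_{i\ne i'}\ip{\Phi(w_i)}{\Phi(w_{i'})},
\]
where the second sum runs over ordered pairs. Let $C$ be the $\eps$-cell of a point $x_0$. Let $w^\circ$ maximize $g$ over the compact set $C^T$, and put
\[
g^\circ=g(w^\circ),\qquad\rho=\frac1T\sum_i\Phi(w_i^\circ)\in\operatorname{conv}\Phi(C),\qquad\Delta(w)=\frac1T\sum_i\Phi(w_i)-\rho .
\]
Our goal is to list an approximation of $\rho$. We parametrize the tuples near $w^\circ$ by $z\in\mathcal T=\bigoplus_i(w_i^\circ)^\perp$, setting $w(z)_i=(w_i^\circ+z_i)/\|w_i^\circ+z_i\|$.

\begin{lemma}\label{lem:stable}
For all sufficiently small $z\in\mathcal T$, the tuple $w=w(z)$ satisfies
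\[
g^\circ-g(w)-\eta T\|\Delta(w)\|_F^2\ge-\frac dT\|z\|^2\qquad\text{and}\qquad g^\circ-g(w)+2\eta T\|\Delta(w)\|_F^2\le7d^2\|z\|^2 .
\]
\end{lemma}

\begin{proof}
The repulsion terms that involve a given point sum to a number in $[0,2\eta]$. Replacing $w_i^\circ$ by $x_0$ does not increase $g$, so $f(w_i^\circ)\ge f(x_0)-\eps/2$. Hence $C$ contains a neighborhood of each $w_i^\circ$.

Let $\delta_i$ be the decrease in $g$ when $w_i^\circ$ alone is replaced by $w_i$. Then $\delta_i\ge0$ for small $z$. As a function of its $i$-th argument, $g$ is a constant plus a polynomial of absolute value at most $2$. Along a great circle this is a trigonometric polynomial of degree $2d$. By Bernstein's inequality its second derivative is at most $8d^2$ in absolute value. Its first derivative vanishes at $w_i^\circ$, so $\delta_i\le4d^2\|z_i\|^2$.

Let $\Delta_i=\Phi(w_i)-\Phi(w_i^\circ)$. Since $\Lambda$ contracts the trace norm,
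\[
\|\Delta_i\|_F^2\le4\big(1-|\ip{w_i}{w_i^\circ}|^{2d}\big)\le4d\|z_i\|^2 .
\]
Expanding the pair terms of $g$ gives the identity
\[
g^\circ-g(w)=\sum_i\delta_i+\frac\eta T\sum_{i\ne i'}\ip{\Delta_i}{\Delta_{i'}}=\sum_i\delta_i+\eta T\|\Delta(w)\|_F^2-\frac\eta T\sum_i\|\Delta_i\|_F^2 .
\]
The first claim follows from $4\eta\le1$. The second uses, in addition, $T\|\Delta(w)\|_F^2\le\sum_i\|\Delta_i\|_F^2$.
\end{proof}

\subsection{From Polynomials to Operators}

The reference will consist of $K$ copies of each point, for a large $K$ fixed below. Thus $\cR=(\Sym^K)^{\otimes T}$ and $\xi=\bigotimes_i(w_i^\circ)^{\otimes K}$.

Let $[w]=\bigotimes_iw_i^{\otimes D}$, and consider a polynomial $G(w)=\ip{[w]}{\mathbf G[w]}$ with Hermitian coefficient operator $\mathbf G$. Let $\widehat G$ be the compression to $\cR$ of $\mathbf G$, acting on the first $D$ particles of each register. It is the unique operator on $\cR$ with expectation $G(w)$ on each $\bigotimes_iw_i^{\otimes K}$.

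A particle of register $i$ is \emph{excited} if it is orthogonal to $w_i^\circ$. Let $\cR_{\le\ell}$ be the subspace with at most $\ell$ excited particles in total. The next lemma transfers local bounds on $G$ to this subspace. Its proof is deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem:bog}
There is an absolute constant $C_1$ such that the following holds. Let $\|\mathbf G\|\le\Gamma$, $a>0$, $\ell\ge1$ and $K\ge C_1DT\ell$. Suppose that $-a\|z\|^2\le G(w(z))\le O(\|z\|^2)$ for small $z$. Then every unit vector $v\in\cR_{\le\ell}$ satisfies
\[
K\ip v{\widehat Gv}\ge-2a\ell-\frac{2\Gamma^2D^2}a-\frac{C_1\Gamma(DT\ell)^{3/2}}{\sqrt K}.
\]
\end{lemma}

Let $N$ act on one extra particle and on a uniformly random ordered $d$-tuple of distinct particles of a uniformly random register. The average is an operator $\widehat N$ on $\C^n\otimes\cR$. Write $\widehat N_p$ for $\widehat N$ acting on the $p$-th of $m$ extra particles. For real numbers $\tilde g$ and $\lambda$, define on $\Sym^m(\C^n)\otimes\cR$ the operator
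\begin{equation}\label{eq:H}
H_m=\tilde g-\widehat g+\frac\mu m\sum_{p=1}^m(\widehat N_p-\lambda)^2 .
\end{equation}
This operator depends only on $f$, $\Phi$ and the parameters. It does not depend on the cell or on $w^\circ$.

Now fix a unit eigenvector $c$ of $\rho$ with eigenvalue at least $\eps^2/4$. Let $\lambda$ and $\tilde g$ be this eigenvalue and $g^\circ$, each rounded up to a multiple of $1/K$. For the analysis, define
\[
Y=\frac1m\sum_{p=1}^m(\rho-\lambda)^2_p ,
\]
which acts on the $m$ extra particles only.

\begin{lemma}\label{lem:sandwich}
There is $Z=\poly(T)$ with the following property. Let $1\le\ell\le2dk$, where $k\ge T$, and let $K=k^{20}$. As quadratic forms on $\Sym^m\otimes\cR_{\le\ell}$,
\[
\frac\mu4Y-\frac{2d\ell/T+Z}K\ \preceq\ H_m\ \preceq\ 4\mu Y+\frac{14d^2\ell+Z}K .
\]
\end{lemma}

\begin{proof}
Let $P$ project onto the eigenvectors of $\rho$ with eigenvalue larger than $\lambda/2$. Its rank is at most $r$. Put $\widehat\Delta=\widehat N-\rho\otimes I$.

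The operator $\widehat\Delta$ is the compression of an operator of norm at most $2$, which involves $dT$ particles of $\cR$. The block of that operator in which none of these particles is excited vanishes. On $\cR_{\le\ell+d}$, the probability that one of them is excited is at most $dT(\ell+d)/K$. Hence, for $v\in\C^n\otimes\cR_{\le\ell}$,
\[
\|\widehat\Delta v\|\le4\sqrt{dT(\ell+d)/K}\,\|v\|\le\frac\lambda8\|v\|.
\]
Write $\alpha=\|(\rho-\lambda)v\|$ and $\beta=\|\widehat\Delta Pv\|$. The last bound gives $\|\widehat\Delta(I-P)v\|\le\alpha/4$. So $\|(\widehat N-\lambda)v\|$ lies between $\frac34\alpha-\beta$ and $\frac54\alpha+\beta$, and
\begin{equation}\label{eq:one}
\tfrac14\alpha^2-\beta^2\le\|(\widehat N-\lambda)v\|^2\le4\alpha^2+2\beta^2 .
\end{equation}
Cauchy--Schwarz over a basis of the range of $P$ gives $\beta^2\le r\ip v{(I\otimes W)v}$, where $W=\tr_{\C^n}(P\widehat\Delta^2P)$.

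Let $q(w)=\|\Delta(w)P\|_F^2\le\|\Delta(w)\|_F^2$. This polynomial has a coefficient operator of norm at most $4r$, with $D=2d$. The two random $d$-tuples in $\widehat\Delta^2$ intersect with probability at most $d^2/K$. If we resample the second tuple, within its register, until they are disjoint, then $W$ becomes $\widehat q$. Thus $\|W-\widehat q\|\le8rd^2/K$.

Define $G_-=g^\circ-g-\eta Tq$ and $G_+=g^\circ-g+2\eta Tq$. We average \eqref{eq:one} over the $m$ particles and use $\mu r=\eta T$. This gives
\[
\frac\mu4Y+\widehat G_--\frac{O(Trd^2)}K\ \preceq\ H_m\ \preceq\ 4\mu Y+\widehat G_++\frac{O(Trd^2)}K .
\]
By Lemma~\ref{lem:stable}, we have $-\frac dT\|z\|^2\le G_-\le G_+\le7d^2\|z\|^2$ near $w^\circ$. Apply Lemma~\ref{lem:bog} to $G_-$ with $a=d/T$, and to $-G_+$ with $a=7d^2$. In both cases $D=2d$ and $\Gamma=O(Tr)$. The middle term of that lemma is then $\poly(T)$, and the last term is $O(k^8/\sqrt K)=O(1)$.
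\end{proof}

The two coefficients of $\ell$ differ by a factor of order $dT$. The lower one is small because of the stability of the average.

\subsection{The Leading Eigenvectors Are Anchored}

Enlarge $Z$ so that $Z\ge8\mu+28d^3$. Let $k=\poly(T)$ be sufficiently large, and set
\begin{gather*}
\ell=2dk,\qquad K=k^{20},\qquad j=K^2,\qquad h=\frac{d\ell}{TK},\qquad y=\frac{64h}\mu,\\
\chi=\frac k{15\sqrt{dT}},\qquad L=\Big\lfloor\frac{\kappa\eps^4}{256\,y\ln n}\Big\rfloor .
\end{gather*}
For large enough $k$ we have $L\ge1$, $Kh\ge Z\ln n/\kappa$ and $k/j\le y/2$. We also have $\max\{\sqrt k,\,2\ln n/\kappa\}\le\chi\le j$ and $r\ln(Lj+1)\le\kappa j/2$. All of these parameters, or their inverses, are $\poly(d,\log n,1/\eps)$.

Let $\Pi_m$ be the spectral projector of $H_m$ onto $(-\infty,h]$, extended by zero outside $\Sym^m\otimes\cR$.

\begin{lemma}\label{lem:anchored}
The projectors $\Pi_m$ form a test system with parameters $(\kappa,\chi,j,L)$, and $c$ is anchored by $\xi$.
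\end{lemma}

\begin{proof}
We have $\ln\dim\cR\le TK\ln n$ and $y=\Theta(d^2k/(\eps^3T^2K))$. By the choice of $T$,
\[
L\chi=\Omega\Big(\frac{\kappa\eps^7\sqrt T}{d^{5/2}\ln n}\Big)\cdot TK\ge\frac{TK\ln^2n}\kappa .
\]
This gives \eqref{eq:system}.

For the rest of the proof we use the locality of $H_m$. Each term of \eqref{eq:H} acts on at most one extra particle and at most $2d$ particles of $\cR$. So one application of $H_m$ changes the eigenvalue of $Y$ by at most $1/m$, and the number of excited particles by at most $2d$.

\emph{Condition (A1).} The vector $\Psi=c^{\otimes m}\otimes\xi$ is an eigenvector of $Y$ with eigenvalue at most $K^{-2}$. Hence $\Psi$ and $H_m\Psi$ both lie in $\{Y\le2/K\}\otimes\cR_{\le2d}$. By Lemma~\ref{lem:sandwich}, the compression of $H_m$ to this subspace has norm at most $2Z/K$. Therefore
\[
\|(I-\Pi_m)\Psi\|\le\frac{\|H_m\Psi\|}h\le\frac{2Z}{Kh}\le\frac{2\kappa}{\ln n},
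\]
which implies (A1).

\emph{Condition (A2).} Let $y'\ge y$, and let $v\in\Sym^m$ be a unit vector in the spectral subspace $\{y'\le Y<2y'\}$. For $s\le k$, the vector $H_m^s(v\otimes\xi)$ lies in
\[
\mathcal W=\{y'/2\le Y\le3y'\}\otimes\cR_{\le\ell}.
\]
Since $Z\le Kh$, Lemma~\ref{lem:sandwich} gives $\frac18\mu y'-3h\preceq H_m\preceq12\mu y'+15dTh$ on $\mathcal W$. Moreover $h\le\mu y'/64$. So the compression of $H_m-h$ to $\mathcal W$ has its spectrum in the interval $[\mu y'/16,\ 13dT\mu y']$.

The endpoints of this interval have ratio less than $15^2dT$. Let $p$ be the degree-$k$ Chebyshev polynomial of the interval, normalized by $p(0)=1$. Then $|p|\ge1$ on $(-\infty,0]$, and $|p|\le2e^{-2k/(15\sqrt{dT})}=2e^{-2\chi}$ on the interval. The vector $p(H_m-h)(v\otimes\xi)$ does not change when $H_m$ is replaced by its compression to $\mathcal W$. Thus
\[
\|\Pi_m(v\otimes\xi)\|\le\|p(H_m-h)(v\otimes\xi)\|\le2e^{-2\chi}.
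\]
The range $[y,1]$ is covered by $O(\log k)$ dyadic intervals. Since $\chi\ge\sqrt k$, every unit vector $v\in\{Y\ge y\}$ satisfies $\ip v{E_mv}\le O(\log k)e^{-4\chi}\le e^{-\chi}$.

By the min-max principle, it remains to bound the dimension of $\{Y<y\}\subseteq\Sym^m$. We use occupation numbers in an eigenbasis of $\rho$. At most $r$ basis vectors have eigenvalue larger than $\lambda/2$. A particle in any other basis vector contributes at least $\eps^4/(64m)$ to $Y$. Hence there are at most $t=64Ljy/\eps^4\le\kappa j/(4\ln n)$ such particles. The dimension is therefore at most $(Lj+1)^rn^{2t}\le e^{\kappa j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For all multiples $\tilde g\in[-2T,2T]$ and $\lambda\in[0,1]$ of $1/K$, the algorithm builds the test system above and applies Theorem~\ref{thm:anchor}. Let $\mathcal L_0$ be the union of the resulting lists. The algorithm outputs all sums of at most $4/\eps^2$ members of $\mathcal L_0$, with coefficients in $[0,1]$ that are multiples of $\eps^3/16$. This takes time $\exp(\poly(d,\log n,1/\eps))$.

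Fix a cell, and write its matrix $\rho$ as $\sum_i\lambda_ic_ic_i^*$. Since $\tr\rho\le1$, dropping the eigenvalues below $\eps^2/4$ costs at most $\eps/2$ in Frobenius norm and leaves at most $4/\eps^2$ terms. By Lemma~\ref{lem:anchored}, each remaining $c_ic_i^*$ is within $30\sqrt\kappa=\eps/4$ of a member of $\mathcal L_0$. Replacing them costs at most $\eps/4$ in total. Rounding the coefficients costs at most another $\eps/4$.\qed

\begin{remark}[Numerical precision]
The proofs allow the threshold of $\Pi_m$ to be anywhere in $[h/2,h]$. They also allow the threshold in rule 3 to be lowered by a factor of $1.1$. So both can be kept away from the spectrum. All comparisons tolerate an additive error of $e^{-2\chi}$. Hence $\exp(\poly(d,\log n,1/\eps))$ bits of precision suffice, as do that many quadrature nodes for $\mathbb E_t$.
\end{remark}

\begin{remark}[Quasi-polynomial size is necessary]
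Let $\Phi(x)=xx^*$, and let $f$ be the acceptance probability of the six-copy stabilizer test \cite{GNW}. For a small constant $\eps$, the cell of a stabilizer state stays close to that state. There are $n^{\Omega(\log n)}$ stabilizer states, with pairwise fidelity at most $1/2$. So every $\eps$-Cell Cover has size $n^{\Omega(\log n)}$.
\end{remark}

\section{Applications}\label{sec:apps}

A \emph{verifier} receives unentangled pure states $x_1,\dots,x_p$, possibly in several copies each, and applies a completely positive, trace-nonincreasing map. The trace of the result is the \emph{acceptance probability}, and its normalization is the \emph{output}. The \emph{size} $Q$ is the total number of input and output qubits. We place no bound on the verifier's computation.

A verifier can be described on a single sphere. Take a unit vector $x=x_1\oplus\dots\oplus x_p$, and measure the index of the summand on $d$ copies. Reject unless each index appears often enough, and otherwise run the verifier. The result is the verifier's result on the states $x_i/\|x_i\|$, multiplied by a probability $\pi(x)$. With $d=\poly(Q,1/\gamma)$, we have $\pi(x)\ge1-\gamma/4$ whenever the norms $\|x_i\|$ are equal. This defines an output map $\Phi$ with $\log n=O(Q)$, and $\tr\Phi$ is a bounded polynomial.

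\subsection{Codes and Property Testing}

A \emph{$\delta$-code} is a set of density matrices at pairwise Frobenius distance more than $3\delta$. Fix thresholds $s\ge0$ and $s+\gamma\le1$. A verifier is \emph{sound} for the code if every proof accepted with probability more than $s$ has its output within distance $\delta$ of a codeword. That codeword is \emph{provable} if the proof is accepted with probability at least $s+\gamma$.

\begin{corollary}\label{cor:codes}
Given a verifier of size $Q$ that is sound for a $\delta$-code, one can compute in time $2^{\poly(Q,1/\delta,1/\gamma)}$ a list that contains a matrix within distance $1.4\delta$ of each provable codeword. In particular, there are at most $2^{\poly(Q,1/\delta,1/\gamma)}$ provable codewords.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $f=\tr\Phi$, with $\eps=\gamma\delta/100$. A provable codeword comes from a point $x_0$ with $f(x_0)\ge s+3\gamma/4$. On the cell $C$ of $x_0$ we have $f\ge s+\gamma/2$. So $\Phi/f$ is continuous on $C$ and always lies within $\delta$ of a codeword. Since $C$ is connected, this is always the same codeword.

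By convexity, every $\rho\in\operatorname{conv}\Phi(C)$ has $\rho/\tr\rho$ within $\delta$ of that codeword, and $\tr\rho\ge\gamma/2$. It remains to divide each member of the cover by each multiple of $\eps$ in $[\gamma/2,1]$. No matrix is within $1.4\delta$ of two codewords, which gives the count.
\end{proof}

\begin{corollary}
Let $\mathcal P$ be a $\delta$-code of pure states. Suppose that a tester with unentangled proofs, of size $Q$, distinguishes members of $\mathcal P$ from pure states at distance more than $\delta$ from $\mathcal P$, with a constant gap. Then $\poly(Q,1/\delta)$ copies suffice for the same task without proofs.
\end{corollary}

\begin{proof}
Regard the tested state as one more proof, and output an extra copy of it. The resulting verifier is sound for $\mathcal P$, and every member is provable. Hence $\log|\mathcal P|\le\poly(Q,1/\delta)$. Any finite set of pure states is testable with $O(\delta^{-2}\log(2|\mathcal P|))$ copies \cite{HLM}.
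\end{proof}

\subsection{Unentangled Proofs for $\NEXP$}

An instance of Succinct 3SAT of length $t$ describes a formula on $2^t$ variables. An \emph{encoding} is an injective map from the assignments into a $\delta$-code on $\poly(t)$ qubits, with $\delta\ge1/\poly(t)$. It is \emph{decodable} if an assignment can be recovered in time $2^{\poly(t)}$ from any matrix within $1.4\delta$ of its codeword. For example, one can apply an efficiently decodable error-correcting code and take the rigid state of the result.

\begin{corollary}\label{cor:nexp}
Fix an encoding. Suppose that each instance has a verifier of size $\poly(t)$, with gap $\gamma\ge1/\poly(t)$, that is sound for the encodings of its satisfying assignments.
\begin{enumerate}[label=(\alph*)]
\item For large $t$, some instance has a satisfying assignment whose encoding is not provable.
\item Suppose also that the encoding is decodable and that the verifiers can be constructed in time $2^{\poly(t)}$. If every satisfiable instance has a provable codeword, then $\EXP=\NEXP$.
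\end{enumerate}
\end{corollary}

\begin{proof}
A tautology has $2^{2^t}$ satisfying assignments, so (a) follows from the count in Corollary~\ref{cor:codes}. For (b), compute the list, decode each member, and check whether the result satisfies the formula.
\end{proof}

Corollary~\ref{cor:codes} also applies to a code with a single element. Hence a pure state that can be synthesized with the help of unentangled provers can be approximated in exponential time from polynomially many bits of advice, namely its index in the list.

\subsection{Nonnegative Amplitudes}

Proofs promised to have nonnegative amplitudes capture $\NEXP$ \cite{JW,BFM}. We show that unentanglement cannot enforce this promise.

\begin{corollary}\label{cor:nonneg}
There is a constant $\delta>0$ such that any verifier with outputs on $\C^N\otimes\C^2$ and the following two properties has size $N^{\Omega(1)}$.
\begin{enumerate}[label=(\alph*)]
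\item Every rigid state is within $\delta$ of the output of a proof accepted with probability at least $2/3$.
\item Every proof accepted with probability more than $1/3$ has its output within $\delta$ of a mixture of states with nonnegative amplitudes.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply a Hadamard gate to the last qubit, and write vectors as pairs $u=(s,t)$. Nonnegative states become real vectors with $|t_i|\le s_i$. Rigid states become those with $s_i=|t_i|=(2N)^{-1/2}$.

Let $\zeta$ be a small constant, let $\delta=\zeta^8$, and let $N$ be large. There are an absolute constant $c_0>0$ and a real matrix $A$, with $\lceil\zeta N\rceil$ rows and $\|A\|\le1$, such that $\|Az\|\ge c_0\sqrt\zeta\|z\|$ for every $c_0\zeta^2N$-sparse $z$. A rescaled Gaussian matrix has these properties \cite{BDDW}. Put $B(s,t)=(s,At)$ and $f=\tr\Phi$.

By (a), for each rigid $u$ we can fix a point $x_u$ with $f(x_u)\ge0.6$ whose output is within $\delta$ of $uu^*$. We round the pair $(Bu,f(x_u))$ to a $\delta$-net of size $(1/\delta)^{O(\zeta N)}\le2^{N/10}$. Some set $\mathcal G$ of at least $2^{0.9N}$ rigid states is rounded to the same pair $(b,f_0)$. Define
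\[
F=(f-f_0)^2+\big(f^2-\|\Phi\|_F^2\big)+\|B\Phi B^*-f_0bb^*\|_F^2 .
\]
All three terms are nonnegative, and $-F/10$ is a bounded polynomial of degree $2d$. For $u=(s,t)\in\mathcal G$, we have $F=O(\delta)$ on the $\delta$-cell of $x_u$ with respect to $-F/10$.

Consider a point of this cell, with output $\sigma$. The first two terms of $F$ and property (b) show that $\sigma$ is within $O(\sqrt\delta)$ of a pure nonnegative state $u'=(s',t')$. The third term gives $Bu'=\pm Bu+O(\sqrt\delta)$. The sign is positive because $s'\ge0$. Hence $\|s'-s\|$ and $\|A(t'-t)\|$ are $O(\sqrt\delta)$, and
\[
\big\|s'-|t'|\big\|^2\le\|s'\|^2-\|t'\|^2=2\|s'\|^2-1=O(\sqrt\delta).
\]
So $\sigma$ is within $O(\zeta^2)$ of a rigid state $(s,t'')$ with $\|A(t''-t)\|=O(\zeta^2)$.

If $t''-t$ is $c_0\zeta^2N$-sparse, it follows that $\|\sigma-uu^*\|_F=O(\zeta^{3/2})$. Otherwise $\|\sigma-uu^*\|_F=\Omega(\zeta)$. The cell is connected and contains $x_u$, so the first case holds throughout. As in Corollary~\ref{cor:codes}, we obtain a list of size $2^{\poly(Q)}$ that approximates every member of $\mathcal G$ within $O(\zeta^{3/2})$. One matrix is this close to at most $2^{N/10}$ rigid states. Hence $\poly(Q)\ge0.8N$.
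\end{proof}

\subsection{Best Separable State}

For $0\preceq M\preceq I$ on $\C^n\otimes\C^n$ and unit vectors $x,y$, let $\operatorname{val}(x,y)=\ip{x\otimes y}{M(x\otimes y)}$.

\begin{corollary}
Suppose that some pair has value at least $a$. Suppose also that, on its connected component in $\{\operatorname{val}\ge a-\eps\}$, the vector $x$ stays within distance $\eps$ of an unknown subspace of dimension $s$. Then a pair of value at least $a-O(\eps)$ can be found in time $\exp(\poly(s,\log n,1/\eps))$.
\end{corollary}

\begin{proof}
We may assume $a\ge2\eps$. Use the single-sphere description with $\gamma=\eps$, $f=\pi\cdot\operatorname{val}$ and $\Phi=\pi\cdot xx^*$. Apply Theorem~\ref{thm:main} with accuracy $\eps^3/(2\sqrt s)$. Some member of the cover approximates a matrix $\rho$ with $\tr\rho\ge\eps$, where $\rho/\tr\rho$ is a mixture of states $x$ from the component. The projector $P$ onto the top $s$ eigenvectors of that member satisfies
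\[
\tr P\rho\ge(1-\eps^2)\tr\rho-\eps^3\ge(1-2\eps^2)\tr\rho .
\]
So some $x$ from the component is within $2\eps$ of the range of $P$. We enumerate an $\eps$-net of the unit sphere of this range. For each point, we find the best $y$ by an eigenvector computation.
\end{proof}

\section{Open Problems}\label{sec:open}

The main question is whether Best Separable State has a quasi-polynomial approximation scheme with no promise, which would give $\QMA(2)\subseteq\EXP$. The obstacle for our method is a cell whose outputs spread over many dimensions.

A first step would be to replace the Frobenius norm in Theorem~\ref{thm:main} by the trace norm. The two norms are equivalent for states of bounded rank, but not for highly mixed ones. In particular, Corollary~\ref{cor:nexp} does not cover a verifier from which one can extract only classical samples of a witness.

It also remains open whether unentangled proofs help in testing properties that are not well separated. Finally, the polynomial in our exponent is large. The protocol of \cite{ABDFS} handles $N$-bit witnesses with $\widetilde O(\sqrt N)$ qubits. Is $2^{\widetilde O(Q^2)}$ the right bound in Corollary~\ref{cor:codes}?

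\appendix
\section{Proof of Lemma~\ref{lem:bog}}\label{app}

Call the $DT$ particles on which $\mathbf G$ acts the \emph{slots}. Expand
\[
\bigotimes_i(w_i^\circ+z_i)^{\otimes D}=\Omega+\phi_1(z)+\phi_2(z\otimes z)+O(\|z\|^3).
\]
Here $\phi_1$ sums over the ways to place $z$ in one slot, and $\phi_2$ sums over the ways to place it in a pair of slots. Different placements are orthogonal, so $\|\phi_2\|\le D$.

Since $G(w(z))=O(\|z\|^2)$, we have $\ip\Omega{\mathbf G\Omega}=0$ and $\ip\Omega{\mathbf G\phi_1(z)}=0$ for all $z$. Fix an orthonormal basis $(e_k)$ of $\mathcal T$. The quadratic part of $G(w(z))$ is $z^*Az+\operatorname{Re}z^\top Bz$. Here $A=\phi_1^*\mathbf G\phi_1$, and $B$ is the symmetrization of the matrix with entries $2\ip\Omega{\mathbf G\phi_2(e_k\otimes e_l)}$. The bound on the operator norm of $\mathbf G$ gives the dimension-free estimate
\begin{equation}\label{eq:B}
\|B\|_F\le2\|\phi_2^*\mathbf G\Omega\|\le2\Gamma D .
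\end{equation}

\emph{Reduction to the quadratic part.} Identify $\cR_{\le\ell}$ with $\bigoplus_{s\le\ell}\Sym^s(\mathcal T)$ by recording the excited particles. Do the same for the space that remains when the slots are removed. Let $a_k$ be the annihilation operator of $e_k$, so that $a_ka_l^*-a_l^*a_k=\delta_{kl}$ on the full Fock space. Put $\nu^2=DT\ell/K$.

Write $v=\sum_sv_s$, where $v_s$ has exactly $s$ excited slots. Any $s$ given slots are all excited with probability at most $(\ell/K)^s$. Hence $\|\sum_{s'\ge s}v_{s'}\|\le\nu^s$.

Consider register $i$ when it has $K'$ particles, of which $s$ are excited. Contracting one particle with $w_i^\circ$ multiplies by $\sqrt{1-s/K'}$. Contracting it with a unit vector orthogonal to $w_i^\circ$ applies the corresponding annihilation operator, divided by $\sqrt{K'}$. Doing this for all slots shows that $\|v_s-u_s\|=O(\nu^{s+2})$ for $s\le2$, where
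\[
u_0=\Omega\otimes v,\qquad u_1=\frac1{\sqrt K}\sum_k\phi_1(e_k)\otimes a_kv,\qquad u_2=\frac1K\sum_{k,l}\phi_2(e_k\otimes e_l)\otimes a_ka_lv .
\]
The slots of $v_0$ are in the state $\Omega$, so $\ip{v_0}{\mathbf Gv_0}=\ip{v_0}{\mathbf Gu_1}=0$. Therefore $\ip v{\widehat Gv}=\ip{u_1}{\mathbf Gu_1}+2\operatorname{Re}\ip{u_0}{\mathbf Gu_2}+O(\Gamma\nu^3)$. Equivalently,
\begin{equation}\label{eq:quad}
K\ip v{\widehat Gv}=\sum_{k,l}A_{kl}\ip{a_kv}{a_lv}+\operatorname{Re}\sum_{k,l}B_{kl}\ip v{a_ka_lv}+O(K\Gamma\nu^3).
\end{equation}

\emph{Bounding the quadratic part.} Rotating the phase of $z$ in the hypothesis gives $|z^\top Bz|\le z^*(A+aI)z$. Choose $(e_k)$ to diagonalize $A+2aI$, whose eigenvalues satisfy $\alpha_k\ge a$. The symmetric matrix with entries $B'_{kl}=B_{kl}/\sqrt{\alpha_k\alpha_l}$ satisfies $|z^\top B'z|\le\|z\|^2$. By the Takagi factorization, $\|B'\|\le1$.

Let $X=\sum_k\alpha_k\|a_kv\|^2$. Since $\sum_k\|a_kv\|^2\le\ell$, the first sum in \eqref{eq:quad} is at least $X-2a\ell$. For the second sum, put $b_l=\sum_kB_{kl}a_k$. Then $\|b_l^*v\|^2=\|b_lv\|^2+\sum_k|B_{kl}|^2$. Also $\sum_l\alpha_l^{-1}\|b_lv\|^2\le X$, because $\|B'\|\le1$. Hence
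\[
\Big|\sum_{k,l}B_{kl}\ip v{a_ka_lv}\Big|=\Big|\sum_l\ip{b_l^*v}{a_lv}\Big|\le\frac X2+\frac12\sum_l\frac{\|b_l^*v\|^2}{\alpha_l}\le X+\frac{\|B\|_F^2}{2a}.
\]
Substituting these two bounds and \eqref{eq:B} into \eqref{eq:quad} proves the lemma.\qed

\end{document}
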